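\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Sharp Conditions On The Measurement Sets In The Fractional Magnetic Calder\'on Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We prove uniqueness in the fractional magnetic Calder\'on problem with no condition on the midpoints of the two measurement sets, by using analytic continuation with the midpoint fixed. We also show that the remaining distance condition is sharp on every convex domain, by constructing potentials for which all solutions generated from an exterior ball vanish on an interior ball. For a ball of radius $r$, the threshold is exactly the distance $3r$ from the center.

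\section{Introduction}

In this paper we ask where exterior measurements must be taken in the fractional magnetic Calder\'on problem. This problem was posed by Li \cite{Li1, Li2} as a magnetic version of the fractional Calder\'on problem of \cite{GSU, GLX}.

Let $\mathcal{L}=-\nabla\cdot(M\nabla)$, where the matrix $M(x)$ is smooth, real, symmetric, bounded and uniformly elliptic on $\R^n$. Let $p_t$ be its heat kernel and put
$$K(x,y):=C\int_0^\infty p_t(x,y)\frac{dt}{t^{1+s}},\qquad R_A(x,y):=\cos\Big((x-y)\cdot A\Big(\frac{x+y}{2}\Big)\Big).$$
The operator of interest is
$$\mathcal{R}^s_Au(x):=2\,\mathrm{p.v.}\int(u(x)-R_A(x,y)u(y))K(x,y)\,dy,$$
with $C$ chosen so that $\mathcal{R}^s_0=\mathcal{L}^s$. For $M=I$ it is the real part of the fractional magnetic Laplacian. We always assume
\begin{equation}\label{class}
A\in L^\infty(\R^n),\qquad \supp A\subset\Omega,\qquad 0<c\leq q\in L^\infty(\Omega).
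\end{equation}
Then the problem
$$(\mathcal{R}^s_A+q)u=0\quad\text{in }\Omega,\qquad u=g\quad\text{in }\Omega_e$$
has a unique solution $u=P_{A,q}g$, and the Dirichlet-to-Neumann map is $\Lambda_{A,q}g:=\mathcal{R}^s_Au|_{\Omega_e}$. Given open sets $W_1,W_2\subset\Omega_e$, the question is whether
\begin{equation}\label{data}
\Lambda_{A_1,q_1}g|_{W_2}=\Lambda_{A_2,q_2}g|_{W_2},\qquad g\in C_c^\infty(W_1)
\end{equation}
implies $A_1=\pm A_2$ and $q_1=q_2$. The sign may depend on the point, since $R_A$ does not see it.

Write $S:=\supp A_1\cup\supp A_2$. Theorem 1.1 in \cite{Li2} gives a positive answer under two geometric assumptions:
\begin{itemize}
\item[(D)] $\Omega\subset B_r(0)$ and $W_j\cap B_{3r}(0)=\emptyset$ ($j=1,2$);
\item[(M)] $(x+y)/2\notin S$ for some $x\in W_2$, $y\in W_1$.
\end{itemize}
When $A=0$, arbitrary open sets suffice \cite{GSU, GLX}, and Li remarks in \cite{Li1} that the distance condition seems unnatural. Our first result removes the midpoint condition (M) and weakens (D). It applies in particular to $M=I$.

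\begin{thm}\label{T1}
Suppose $M$ is real analytic in $\Omega_e$ and $(A_j,q_j)$ satisfy (\ref{class}). Suppose neither $W_1$ nor $W_2$ is contained in the compact set
$$(2S-\bar\Omega)\cup\conv\bar\Omega.$$
If (\ref{data}) holds, then $A_1=\pm A_2$ and $q_1=q_2$ almost everywhere.
\end{thm}

\begin{remark}
If $\Omega\subset B_r(0)$, this compact set lies in $B_{3r}(0)$. The semilinear Theorem 1.2 in \cite{Li2} has $M=I$ and uses (M) only through the linear theorem, so (M) can be deleted there too. We do not know whether (M) can be removed when $M$ is merely smooth in $\Omega_e$.
\end{remark}

One might expect the distance condition to be removable as well. Our second result shows that it is not.

\begin{thm}\label{T2}
Suppose $M=I$, $\Omega$ is convex and $y_1\in(2\Omega-\Omega)\setminus\bar\Omega$. Then there exist $A\in C_c(\Omega)$, $\frac12\leq q\in L^\infty(\Omega)$, an open ball $W\subset\Omega_e$ centered at $y_1$ and an open ball $\Omega_0\subset\Omega$ such that
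$$P_{A,q}g=0\quad\text{in }\Omega_0\qquad\text{for all }g\in C_c^\infty(W).$$
Consequently $\Lambda_{A,q}g=\Lambda_{A,q+1_{\Omega_0}}g$ in the whole of $\Omega_e$ for all $g\in C_c^\infty(W)$.
\end{thm}

Thus Runge approximation fails, and $q$ is not determined even when $A$ is known. Call $(W_1,W_2)$ \emph{determining} if (\ref{data}) implies $A_1=\pm A_2$ and $q_1=q_2$ for all potentials satisfying (\ref{class}). Since $2S-\bar\Omega\subset2\Omega-\Omega$ and $\Lambda_{A,q}$ is symmetric, the two theorems give a characterization.

\begin{cor}
Suppose $M=I$, $\Omega$ is convex and $y_1,y_2\in\Omega_e$. Then every pair of open neighborhoods of $y_1,y_2$ in $\Omega_e$ is determining if and only if $y_1,y_2\notin2\Omega-\Omega$. For $\Omega=B_r(0)$ this means $|y_1|,|y_2|\geq3r$.
\end{cor}

\begin{remark}
Time-dependent analogues of \cite{Li2} appear in \cite{Li3, Li4}. Covi \cite{C2} recovers general nonlocal perturbations of finite propagation from sets which are far from $\Omega$ and from each other, and quasilocal ones from unbounded sets. Arbitrary sets are allowed for the different magnetic operator of \cite{C1, LWFR}, whose bivariate potential is supported in $\Omega\times\Omega$ and so does not couple $\Omega$ with $\Omega_e$. Railo and Zimmermann \cite{RZ} found partial data counterexamples for the fractional conductivity equation. Those use disjoint measurement sets and coefficients which differ outside $\Omega$, and Theorem \ref{T2} uses neither. We know of no earlier counterexample for $\mathcal{R}^s_A$.
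\end{remark}

Section 2 collects notation and the results we quote. Theorem \ref{T1} is proved in Section 3 by analytic continuation. Theorem \ref{T2} is proved in Section 4 by sparse Fourier series and an open mapping argument.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $n\geq2$, $0<s<1$, $\Omega$ is a bounded $C^{1,1}$ domain and $\Omega_e:=\R^n\setminus\bar\Omega$.
\item $2E-F:=\{2x-y:x\in E,\ y\in F\}$, and $\conv$ is the convex hull.
\item $\hat u=\cF u$ is the Fourier transform, $\br\xi:=(1+|\xi|^2)^{1/2}$, and $\br{\cdot,\cdot}$ is the bilinear duality pairing.
\item $a\lesssim b$ means $a\leq Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$.
\item Potentials and data are real. Linear maps are complexified when necessary.
\item A zero of a $C^1$ map between spaces of equal finite dimension is \emph{nondegenerate} if the derivative there is invertible. Such zeros persist under $C^1$-small perturbations.
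\end{itemize}

\subsection{Function Spaces}

$H^t_F$ is the space of elements of $H^t=H^t(\R^n)$ supported in the closed set $F$, and $\tilde H^t(U)$ is the closure of $C_c^\infty(U)$ in $H^t$. For a bounded Lipschitz domain, $\tilde H^t(U)=H^t_{\bar U}$.

Let $\sigma>0$ satisfy $\sigma(\xi+\zeta)\leq C\br\zeta^C\sigma(\xi)$. We write $Z_\sigma$ for the H\"ormander space with norm $\|u\|_\sigma:=\|\hat u/\sigma\|_{L^2}$. If $\phi$ and $\phi_\gamma$ range over a bounded subset of $C_c^\infty(\R^n)$, the rapid decay of their Fourier transforms and the Cauchy--Schwarz inequality give
\begin{equation}\label{sample}
|\widehat{\phi u}(\xi)|\lesssim\sigma(\xi)\|u\|_\sigma,\qquad \sum_{\gamma\in\Z^n}\frac{|\widehat{\phi_\gamma u}(\gamma)|^2}{\sigma(\gamma)^2}\lesssim\|u\|_\sigma^2.
\end{equation}

For Hilbert spaces, $X_1\otimes X_2$ is the Hilbert tensor product. Its dual is the space of Hilbert--Schmidt (HS) bilinear forms. Let $D$ be a bounded open set. A bounded operator $X_1\to L^\infty(D)$ is HS into $L^2(D)$. If $T_1:X_1\to L^2(D)$ is HS and $T_2:X_2\to L^2(D)$ is bounded, then
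\begin{equation}\label{HS}
\Big\|\sum_k(T_1g_k)(T_2h_k)\Big\|_{L^1(D)}\leq\|T_1\|_{HS}\|T_2\|\,\Big\|\sum_kg_k\otimes h_k\Big\|,
\end{equation}
as one sees by taking the $g_k$ orthonormal.

\subsection{Old Results}

We have $\mathcal{R}^s_A=\mathcal{L}^s+\mathcal{B}_A$, where $\mathcal{B}_A$ has the kernel $2(1-R_A)K$. The heat kernel has two-sided Gaussian bounds, so $K\sim|x-y|^{-n-2s}$. Hence $\mathcal{B}_A$ is bounded on $L^2(\R^n)$, and its norm on $L^2(\Omega)$ is $O(\|A\|_{L^\infty}^2)$.

\begin{prop}[\cite{Li1, Li2}]
Under (\ref{class}), the form of $\mathcal{R}^s_A+q$ is symmetric, bounded on $H^s$ and coercive on $\tilde H^s(\Omega)$, and $\mathcal{R}^s_A\geq0$. The map $\Lambda_{A,q}$ is symmetric.
\end{prop}

We denote the inverse of $\mathcal{R}^s_A+q$ by $G_{A,q}:\tilde H^s(\Omega)^*\to\tilde H^s(\Omega)$.

\begin{prop}[Theorem 1.2 in \cite{GLX} and Theorem 1.2 in \cite{GSU}]\label{UCP}
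If $u\in H^s$ and $u=\mathcal{L}^su=0$ on a nonempty open set, then $u=0$. For $M=I$ it is enough that $u\in H^t$ for some $t\in\R$.
\end{prop}

\begin{prop}[Kotake--Narasimhan \cite{KN}]\label{KN}
Let $\mathcal{P}$ be a second order elliptic operator with analytic coefficients in an open set. If $\|\mathcal{P}^ku\|_{L^2(F)}\leq C_F^{k+1}(2k)!$ for each compact subset $F$ and all $k\geq0$, then $u$ is analytic.
\end{prop}

\begin{prop}[Lyapunov, see Theorem 5.5 in \cite{RFA}]\label{Lyap}
If $f\in L^1(\R^n;\R^d)$, then $\{\int_Ff:F\text{ measurable}\}$ is convex.
\end{prop}

\begin{prop}[Graves \cite{Gr}]\label{Graves}
If a $C^1$ map between Banach spaces has a surjective derivative at a point, then it maps each neighborhood of that point onto a neighborhood of its image.
\end{prop}

\section{The Proof of Theorem 1.1}

Write $G_j:=G_{A_j,q_j}$ and $K_x:=K(x,\cdot)|_\Omega$, and define
$$H(x,y):=2\br{(G_1-G_2)K_y,K_x},\qquad x,y\in\Omega_e.$$

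\begin{lemma}\label{analytic}
$H$ is analytic in $\Omega_e\times\Omega_e$, and so is $K$ away from the diagonal.
\end{lemma}

\begin{proof}
We have $\mathcal{L}_xp_t=\mathcal{L}_yp_t=-\partial_tp_t$. Integrating by parts in $t$ gives, as distributions off the diagonal,
$$\mathcal{L}_x^{k_1}\mathcal{L}_y^{k_2}K=C\int_0^\infty p_t\,\partial_t^k(t^{-1-s})\,dt,\qquad k=k_1+k_2.$$
For $|x-y|\geq c>0$, the Gaussian upper bound shows that this is at most $C^{k+1}(k+1)!\,\Gamma(k+\frac n2+s)\leq C_1^{k+1}(2k)!$ in absolute value. The $G_j$ are bounded on $L^2(\Omega)$, so $\mathcal{L}_x^{k_1}\mathcal{L}_y^{k_2}H$ satisfies a bound of the same form on compact sets. Now apply Proposition \ref{KN} with $\mathcal{P}=\mathcal{L}_x+\mathcal{L}_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Shrink $W_1,W_2$ to balls whose closures are disjoint from each other and from $(2S-\bar\Omega)\cup\conv\bar\Omega$. Then $R_{A_j}=1$ on $(W_1\cup W_2)\times\Omega$. For $g\in C_c^\infty(W_1)$ and $x\in W_2$ we therefore have
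$$P_{A_j,q_j}g=g+2\int G_jK_y\,g(y)\,dy,$$
$$\Lambda_{A_j,q_j}g(x)=-2\int\big(R_{A_j}(x,y)K(x,y)+2\br{G_jK_y,K_x}\big)g(y)\,dy.$$
Thus (\ref{data}) says that
\begin{equation}\label{kernel}
(R_{A_2}-R_{A_1})K=H\qquad\text{a.e. in }W_2\times W_1.
\end{equation}

We claim that both sides vanish. Put $x=m+z$, $y=m-z$ and $O_m:=\{z:m+z\in W_2,\ m-z\in W_1\}$. The left side is zero if $m\notin S$. For almost every $m\in S$, Fubini's theorem and continuity in $z$ give
\begin{equation}\label{ray}
\cos(2z\cdot A_2(m))-\cos(2z\cdot A_1(m))=\frac HK(m+z,m-z),\qquad z\in O_m.
\end{equation}
Fix such an $m$ and $z\in O_m$. The convex hull of $\bar\Omega$ contains $m$ but not $m\pm z$, so $m\pm tz\in\Omega_e$ for $t\geq1$. By Lemma \ref{analytic}, (\ref{ray}) remains true with $tz$ in place of $z$ for all $t\geq1$.

Along this ray $|H|\lesssim t^{-2(n+2s)}$ and $K\gtrsim t^{-n-2s}$, so the right side tends to zero as $t\to\infty$. The left side is almost periodic in $t$, so it vanishes identically. This proves the claim, and $H=0$ in $W_2\times W_1$.

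If $w\in\tilde H^s(\Omega)$ and $\br{w,K_x}=0$ for all $x\in W_j$, then $w=\mathcal{L}^sw=0$ in $W_j$, so $w=0$ by Proposition \ref{UCP}. Applying this with $W_2$ gives $(G_1-G_2)K_y=0$ for $y\in W_1$. Applying it with $W_1$, and using the symmetry of $G_j$, gives $(G_1-G_2)f=0$ for all $f\in L^2(\Omega)$. By density $G_1=G_2$, so
$$\mathcal{B}_{A_1}+q_1=\mathcal{B}_{A_2}+q_2\qquad\text{as forms on }\tilde H^s(\Omega).$$

We finish as in \cite{Li2}. Test functions with disjoint supports show that $R_{A_1}=R_{A_2}$ a.e. in $\Omega\times\Omega$. Hence, for almost every $m\in\Omega$, $\cos(2z\cdot A_1(m))=\cos(2z\cdot A_2(m))$ for all small $z$. The quadratic terms in $z$ give $A_1(m)=\pm A_2(m)$. Then $\mathcal{B}_{A_1}=\mathcal{B}_{A_2}$, and so $q_1=q_2$.
\end{proof}

\section{The Proof of Theorem 1.2}

From now on $M=I$. We will choose a point $y_2\in\Omega$ and make the form
$$\cN(g_1,g_2):=\int g_2\,P_{A,q}g_1$$
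vanish for all $g_j$ supported close to $y_j$.

First we make finitely many derivatives of the kernel of $\cN$ vanish at $(y_1,y_2)$. Next we add small oscillating potentials. They copy the Fourier coefficients of $g_1$ and $g_2$ onto two very sparse sets of frequencies in a ball $D\subset\Omega$. A product of two such series determines the tensor product of their coefficients. This will imply that every small change of $\cN$ near $(y_1,y_2)$ can be produced by a change of the potentials. In particular we can cancel what is left of $\cN$ on a small neighborhood.

\subsection{Points and Frequencies}

A magnetic potential supported near $m$ couples a point $y$ with its reflection $2m-y$. We will use the couplings $y_j\to x_l\to x_0$ for $l\in I_j$, where $I_1:=\{1,2\}$ and $I_2:=\{3,4\}$. The indices $l,l'$ always lie in $\{1,2,3,4\}$. The next lemma sends the harmful reflections out of $\Omega$.

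\begin{lemma}\label{points}
There are points $y_2,x_0,\dots,x_4$ such that, with
$$m_0:=\frac{y_1+y_2}2,\qquad c_l:=\frac{y_j+x_l}2\quad(l\in I_j),\qquad d_l:=\frac{x_0+x_l}2,$$
(a) the fifteen points $y_2,x_0,x_l,m_0,c_l,d_l$ are distinct and lie in $\Omega$;\\
(b) the points $2c_l-y_j$ $(l\notin I_j)$, $2d_l-y_j$, $2d_l-x_{l'}$ $(l'\neq l)$ and $2m_0-x_0$ lie in $\Omega_e$.
\end{lemma}

\begin{proof}
By assumption some ray $y_1+t\omega$ meets $\Omega$ at $t=1$ and $t=2$. Take $y_2\in\Omega$ on this ray, close to its exit point. Then $m_0\in\Omega$ and $2y_2-y_1\in\Omega_e$.

There is a linear function $h$ with $h(y_1)<\min_{\bar\Omega}h$ which attains its maximum over $\bar\Omega$ at a single point $x_*$. Indeed, the first condition defines a nonempty open set of linear functions. The second holds wherever the support function of $\bar\Omega$ is differentiable, hence almost everywhere.

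Choose a small vector $e\neq0$ with $h(e)=0$ and put $x_l:=y_2+(2l-1)e$. For the moment let $x_0=x_*$. The points in (a) are then distinct, because $h(m_0)<h(y_2)<h(d_l)<h(x_*)$ and points at the same level differ by nonzero multiples of $e$. All except $x_0$ lie in $\Omega$.

For $l\notin I_j$, the point $2c_l-y_j$ is close to $2y_2-y_1$ or to $y_1$. Also $h(2d_l-y_1)>h(x_*)$ and $h(2m_0-x_0)<h(y_1)$. The other points in (b) have the form $x_*+te$ with $t\neq0$. So (b) holds, and it remains to move $x_0$ slightly into $\Omega$.
\end{proof}

Fix $0<\rho<1/100$ such that the points in (a) are more than $100\rho$ apart, and such that $y_1$ and all points in (a), (b) are more than $100\rho$ from $\partial\Omega$. Put
$$U:=B_{2\rho}(y_2),\qquad D:=B_\rho(x_0).$$
Fix an integer $Q$ with $Q\min(s,1-s)\geq20$, and set
$$N:=nQ(21+4s),\qquad N_1:=4N+2s,\qquad N_2:=4N+4s.$$
Choose $L\in[14,16]$ so that $N+L$ is an even integer.

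For $0\leq\epsilon\leq\rho/2$, let $X_j^\epsilon$ be the space of elements of $H^{-N_j}$ supported in $\{|x-y_j|\leq\epsilon\}$, and let $X^\epsilon:=X_1^\epsilon\otimes X_2^\epsilon$. We omit the superscript when $\epsilon=\rho/2$, and write $\|g\|$ for the norm of $X_j$. As $\epsilon\to0$ the spaces $X_j^\epsilon$ and $X^\epsilon$ decrease to the finite-dimensional spaces $X_j^0$ and $X^0$.

Let $\theta_1,\dots,\theta_4$ be $e_1,e_2,e_1+e_2,e_1-e_2$, and put $\theta_{k+4}:=\theta_k$. The frequencies come from the usual greedy construction of additively sparse sets.

\begin{lemma}\label{freq}
There are integers $t_k\in[k^Q,10^4k^Q]$, $k\geq1$, such that $\nu_k:=t_k\theta_k$ satisfy
$$\Big|\sum_{r\leq k}n_r\nu_r\Big|\geq k^{Q-7}\qquad\text{whenever }n_r\in\Z,\quad\sum|n_r|\leq8,\quad n_k\neq0.$$
\end{lemma}

\begin{proof}
Given $t_1,\dots,t_{k-1}$, there are at most $16(2k)^7$ choices of $(n_r)$. Each excludes at most $3k^{Q-7}$ values of $t_k$, so at most $6144k^Q$ values are excluded.
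\end{proof}

Let $\Sigma_j:=\{\pm\nu_{4k+l}:k\geq0,\ l\in I_j\}\subset\Z^n$.

For $\kappa\geq1$, multiply the convolution kernel of $((-\Delta)^s+\kappa)^{-1}$ by an even cutoff in $C_c^\infty(B_{\rho/2}(0))$ equal to $1$ near $0$. Call the resulting operator $E_\kappa$. It is an elliptic pseudodifferential operator of order $-2s$, and $((-\Delta)^s+\kappa)E_\kappa-I$ is smoothing. We write
$$g^\sharp:=g\quad(g\in X_1),\qquad g^\sharp:=E_1g\quad(g\in X_2).$$
Then $g^\sharp\in H^{-N_1}$ is supported in $B_\rho(y_j)$. Finally, for smooth data we write $Y_1g:=P_{A,q}g$ and $Y_2g:=G_{A,q}g$.

\subsection{Vanishing to Finite Order}

Let $q^\kappa$ equal $1$ in $U$ and $\kappa$ in $\Omega\setminus U$. In this subsection $q=q^\kappa$ and $A\in C_c^\infty(B_{2\rho}(m_0))$. The errors
$$f_1g:=(\mathcal{R}^s_A+q)g^\sharp|_\Omega,\qquad f_2g:=\big((\mathcal{R}^s_A+q)g^\sharp-g\big)|_\Omega$$
define continuous maps $f_j:X_j\to C^\infty(\bar\Omega)$ which do not depend on $\kappa$. The formulas
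\begin{equation}\label{ext}
Y_jg=g^\sharp-G_{A,q}f_jg,\qquad\cN(g_1,g_2)=-\br{f_1g_1,Y_2g_2}
\end{equation}
extend $Y_j$ and $\cN$ continuously to $X_j$ and $X_1\times X_2$.

\begin{prop}\label{jets}
There exist $\kappa\geq1$ and an affine family $A_\tau\in C_c^\infty(B_{2\rho}(m_0))$, $\tau\in\R^{\dim X^0}$, such that $\tau\mapsto\cN|_{X^0}$ has a nondegenerate zero at $\tau=0$. Moreover, $g\mapsto Y_jg|_D$ is injective on $X_j^0$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit $\kappa\to\infty$.} For $f\in L^2(\Omega)$, let $G_Uf\in\tilde H^s(U)$ solve $((-\Delta)^s+1)u=f$ in $U$. Consider any affine family $A_\tau\in C_c^\infty(B_{2\rho}(m_0))$ with $\tau$ in a compact set. Note that $R_{A_\tau}=1$ on $U\times U$.

If $f$ is bounded in $L^2$, the energy estimate bounds $u=G_{A_\tau,q^\kappa}f$ in $H^s$ and bounds $\kappa\|u\|^2_{L^2(\Omega\setminus U)}$. Along any sequence with $\kappa\to\infty$ and $f\rightharpoonup f_\infty$, every weak limit of $u$ thus lies in $\tilde H^s(U)$ and equals $G_Uf_\infty$. By compactness of the embedding in $L^2$, we get $G_{A_\tau,q^\kappa}\to G_U$ in the operator norm of $L^2(\Omega)$, uniformly in $\tau$. Also
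$$\partial_\tau G_{A_\tau,q^\kappa}\to-G_U(\partial_\tau\mathcal{B}_{A_\tau})G_U=0.$$
By (\ref{ext}), $\cN|_{X^0}$ converges, in $C^1$ with respect to $\tau$, to $\cJ(A_\tau)\in(X^0)^*$, where
$$\cJ(A)(g_1,g_2):=\br{v_{g_2}(x)g_1(y),2R_A(x,y)K(x,y)},\qquad v_g:=g^\sharp-G_Uf_2g.$$
It suffices to find a family for which $\cJ(A_\tau)$ has a nondegenerate zero.

For $g\in X_2^0$, the distribution $v_g$ is independent of $A$ and solves $((-\Delta)^s+1)v_g=g$ in $U$. It is smooth in $U\setminus\{y_2\}$ by ellipticity. If $g\neq0$, it does not vanish identically there, by Proposition \ref{UCP}.

\emph{Step 2: the range of $\cJ$.} Choose $A_*\in C_c^\infty(B_{2\rho}(m_0))$ with
$$A_*(m)=\frac\pi4\,\frac{m-y_1}{|m-y_1|^2}\quad\text{in }B_\rho(m_0).$$
Then $R_{A_*}(\cdot,y_1)=0$ in $U$. Let $O:=B_\rho(m_0)\setminus\{m_0\}$. If $A-A_*\in C_c^\infty(O)$, the substitution $x=2m-y$ gives
\begin{equation}\label{J}
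\cJ(A)=\cJ(A_*)+\int_O\big(J(m,A(m))-J(m,A_*(m))\big)\,dm,
\end{equation}
where the smooth map $J:O\times\R^n\to(X^0)^*$ is
$$J(m,a)(g_1,g_2):=2^{n+1}\br{g_1(y),\cos(2(m-y)\cdot a)K(2m-y,y)v_{g_2}(2m-y)}.$$
Use (\ref{J}) to define $\cJ$ on the set $\mathcal{A}$ of bounded measurable $A$ for which $A-A_*$ has compact support in $O$. By Proposition \ref{Lyap}, any convex combination of $\cJ(A)$ and $\cJ(A')$ is attained by a potential equal to $A$ on some set and to $A'$ elsewhere. So $\cJ(\mathcal{A})$ is convex.

We claim that $0$ is an interior point. By separation, it is enough to find for each nonzero $\Phi\in X^0$ some $A\in\mathcal{A}$ with $\cJ(A)\Phi>0$. Write $\Phi=\sum_{|\beta|\leq r}\partial^\beta\delta_{y_1}\otimes g_\beta$ with $r$ minimal. Then
$$J(m,a)\Phi=\mathrm{Re}\big(e^{2i(m-y_1)\cdot a}\Theta(m,a)\big),$$
where $\Theta$ is a polynomial in $a$ with leading part
$$\Theta_r(m,a)=2^{n+1}K(2m-y_1,y_1)\sum_{|\beta|=r}(2ia)^\beta v_{g_\beta}(2m-y_1).$$
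By Step 1 there are $a_0\in\R^n$ and a closed ball $O_0\subset O$ on which $\Theta_r(\cdot,a_0)$ has no zero. For $m\in O_0$, $k\in\{0,1,2,3\}$ and large $t$,
$$J(m,ta_0+kA_*(m))\Phi=t^r\,\mathrm{Re}\big(i^ke^{2it(m-y_1)\cdot a_0}\Theta_r(m,a_0)\big)+O(t^{r-1}).$$
A measurable choice $k=k(m)$ makes this at least $ct^r$. Let $A=ta_0+kA_*$ in $O_0$ and $A=A_*$ elsewhere. If $r\geq1$, then $\cJ(A)\Phi>0$ for large $t$. The same holds if $r=0$, because then $\cJ(A_*)\Phi=J(m,A_*(m))\Phi=0$. This proves the claim.

\emph{Step 3: a smooth nondegenerate zero.} The last display also shows that $\nabla_aJ\,\Phi\not\equiv0$ for $\Phi\neq0$. Hence there are finitely many $(m_k,a_k)\in O\times\R^n$, $k\geq1$, such that $\nabla_aJ(m_k,a_k)\Phi=0$ for all $k$ implies $\Phi=0$. After a small perturbation the $m_k$ are distinct.

Take finitely many elements of $\mathcal{A}$ whose images contain $0$ in the interior of their convex hull. This property persists if we redefine all of them to equal $a_k$ on a very small ball $O_k$ around $m_k$. Mixing them as in Step 2 gives $A\in\mathcal{A}$ with $\cJ(A)=0$ and $A=a_k$ on $O_k$.

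By the choice of $(m_k,a_k)$, the derivative of $\cJ$ at $A$ maps $C_c^\infty(\bigcup_{k\geq1}O_k;\R^n)$ onto $(X^0)^*$. So for suitable $\phi_r$ in this space, $\tau\mapsto\cJ(A+\sum\tau_r\phi_r)$ has a nondegenerate zero. Mollifying $A-A_*$ changes this map arbitrarily little in $C^1$, by dominated convergence. We then take $\kappa$ large and translate $\tau$.

\emph{Step 4: injectivity.} Let $g\in X_j^0$. The distribution $Y_jg$ is supported in $\bar\Omega\cup\{y_1\}$, which does not meet $B_{5\rho}(2m_0-x_0)$. Hence $\mathcal{B}_AY_jg=0$ in $D$, and so $((-\Delta)^s+\kappa)Y_jg=0$ in $D$. If $Y_jg|_D=0$, Proposition \ref{UCP} gives $Y_jg=0$, and then $g=0$.
\end{proof}

We fix this $\kappa$ and write $E:=E_\kappa$.

\subsection{The Oscillating Potentials}

Choose an odd bijection $k\mapsto\gamma_k$ from $\Z$ to $\Z^n$ with $|\gamma_k|\sim|k|^{1/n}$. Choose $\chi\in C_c^\infty(B_{5\rho}(0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{4\rho}(0)$.

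The following objects depend on $l$. Let $\theta:=\theta_l$, and let $\xi'$ be the component of $\xi$ orthogonal to $\theta$. Put
$$\lambda_0:=0,\qquad\lambda_{\pm k}:=\pm t_{4(k-1)+l}\quad(k\geq1),\qquad b_k:=1+|\lambda_k|,\qquad\omega_k:=\lambda_k\theta-\gamma_k.$$
By our choice of exponents,
\begin{equation}\label{exps}
\br{\omega_k}\sim b_k\sim\br k^Q,\quad\br{\gamma_k}^N\sim b_k^{21+4s},\quad\br{\gamma_k}^L\lesssim b_k^{s/2},\quad\sum_k(b_k^{-s/2}+b_k^{s-1})<\infty.
\end{equation}
The function
$$\varpi(\xi):=\br{\xi'}^{N+L}\br\xi^{-4N-L}$$
is a symbol of order $-3N$, elliptic away from $\R\theta$. Since $\cF^{-1}\varpi$ is real, continuous and positive at $0$, multiplying it by a cutoff equal to $1$ near $0$ gives a function $\alpha_l\geq0$ supported in $B_\rho(0)$. The difference $\hat\alpha_l-\varpi$ is rapidly decreasing. For small $\eta>0$ put
$$\tilde\alpha_l(y):=\chi(y)\sum_{k\in\Z}b_k^{-3}e^{-i\lambda_k\theta\cdot y},\qquad q_l(x_l+y):=\eta\chi(y)\sum_{k\neq0}b_k^{-18}e^{i\omega_k\cdot y}.$$
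Both are real, and $\tilde\alpha_l\geq0$ because $\sum_{k\neq0}b_k^{-3}<1$. From now on the potentials are
$$A(m):=A_\tau(m)+\sum_l\Big(\sqrt{\eta\alpha_l(2m-2c_l)}\,(x_l-c_l)+\sqrt{\eta\tilde\alpha_l(2m-2d_l)}\,(x_l-d_l)\Big),$$
$$q:=q^\kappa+\sum_lq_l.$$
Then $A\in C_c(\Omega)$, and $q\geq3/4$ for small $\eta$.

The nine terms of $A$ have disjoint supports, so $\mathcal{B}_A=\mathcal{B}_{A_\tau}+\sum_l(\mathcal{C}_l+\mathcal{D}_l)$. Expanding the cosine, we see that $\mathcal{C}_l$ has the kernel
\begin{equation}\label{expand}
\sum_{p\geq1}\eta^pK_p(x,y)\,\alpha_l(x+y-2c_l)^p,\qquad K_p:=\frac{2(-1)^{p-1}}{(2p)!}\big((x-y)\cdot(x_l-c_l)\big)^{2p}K.
\end{equation}
The kernel of $\mathcal{D}_l$ is the same with $\tilde\alpha_l,d_l$ in place of $\alpha_l,c_l$. We use these expansions only for $y$ within $12\rho$ of one of $y_1,y_2,x_0,\dots,x_4$. There $x-y$ stays away from $0$ on the support of the kernel. So we may cut off the $K_p$ to a bounded family in $C_c^\infty(\R^{2n})$.

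For $g\in C_c^\infty(B_{\rho/2}(y_j))$ and $l\in I_j$, define
\begin{equation}\label{vwz}
v_l:=-E\,\mathcal{C}_lg^\sharp,\qquad w_l=v_l-E(q_lw_l),\qquad z_l:=-E\,\mathcal{D}_lw_l.
\end{equation}
The middle equation is solved by a Neumann series in $L^2$. The three functions belong to $H^{2s}$ and are supported in $B_{3\rho}(x_l)$, $B_{6\rho}(x_l)$ and $B_{12\rho}(x_0)$ respectively.

We call an operator-valued function \emph{summable} if it has the form $\sum_r\phi_r(x)T_r$, where the $\phi_r$ are measurable, $|\phi_r|\leq1$ and $\sum\|T_r\|<\infty$.

\begin{prop}\label{encode}
For small $\eta>0$ we have $\|w_l\|_{H^{-N}}+\|z_l\|_{L^2}\leq C\eta\|g\|$, and
$$\sum_{l\in I_j}z_l(x)=\sum_{\nu\in\Sigma_j}e^{i\nu\cdot x}(\Psi_j(x)g)_\nu+(r_jg)(x).$$
Here $r_j:X_j\to L^\infty$ is bounded, $\Psi_j(x):X_j\to\ell^2(\Sigma_j)$ is summable, and
\begin{equation}\label{lower}
\|g\|\leq C\eta^{-3}\|\Psi_j(x)g\|_{\ell^2}+C\|g\|_{H^{-N_j-1}},\qquad x\in D.
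\end{equation}
\end{prop}

\begin{proof}
We mostly omit $l$. Constants are independent of $\eta$, and $g$ may be complex.

\emph{Step 1: the function $v$.} If $|\zeta|\leq|\xi-\zeta|$, then $\varpi(\xi-\zeta)\lesssim\br\zeta^{N+L}\varpi(\xi)$. Since $\br\zeta^{N+L}\varpi(\zeta)$ is integrable, $\varpi*\varpi\lesssim\varpi$. Hence $|\cF(\alpha^p)|\leq C^p\varpi$. Write $K_p$ in (\ref{expand}) as a Fourier integral. On distributions supported as above we obtain
\begin{equation}\label{Cmap}
\mathcal{C}:H^{-t}\to Z_{\br\xi^t\varpi}\subset H^{3N-t},
\end{equation}
where the $p$-th term has norm at most $(C\eta)^p$. Taking $t=N_1$ gives
$$\|v^0\|_{\sigma_0}\lesssim\|g\|,\qquad\|v-\eta v^0\|_{\sigma_0}\lesssim\eta^2\|g\|,\qquad\sigma_0(\xi):=\br{\xi'}^{N+L}\br\xi^{-L},$$
where $\eta v^0$ is the contribution of $p=1$.

The map $g\mapsto v_l^0(2c_l-\cdot)$ is a pseudodifferential operator of order $N-N_j$. Since $K_1$ has no zero on $B_{3\rho}(x_l)\times B_{3\rho}(y_j)$, it is elliptic over $B_\rho(y_j)$ in all directions except $\pm\theta_l$. The two vectors $\theta_l$, $l\in I_j$, are not parallel. The elliptic estimate for this pair of operators is
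\begin{equation}\label{ell}
\|g\|\lesssim\sum_{l\in I_j}\|v_l^0\|_{H^{-N}}+\|g\|_{H^{-N_j-1}}.
\end{equation}

\emph{Step 2: the function $w$.} Let $\sigma:=\sigma_0+\br\xi^{3+3s}$, so that $Z_{\sigma_0}\subset Z_\sigma\subset H^{-N}$. We have $\br{\xi'+\gamma_k'}^{N+L}\lesssim\br{\xi'}^{N+L}+\br{\gamma_k}^{N+L}$. Together with (\ref{exps}) and Peetre's inequality, this gives
\begin{equation}\label{key}
b_k^{-18}\sigma(\xi-\omega_k)\lesssim b_k^{-2}\sigma(\xi)+b_k^{3+9s/2}\br{\xi-\omega_k}^{-14}.
\end{equation}
The last term is at most $b_k^{3+9s/2}\br{\xi-\omega_k}^{-3-5s}\lesssim b_k^{-s/2}\br\xi^{3+5s}$. Summing in $k$, we see that multiplication by $q_l$ maps $Z_\sigma$ to $Z_{\br\xi^{2s}\sigma}$ with norm $O(\eta)$. So the Neumann series for $w$ also converges in $Z_\sigma$, and
\begin{equation}\label{w}
\|w\|_\sigma\lesssim\eta\|g\|,\qquad\|w-\eta v^0\|_\sigma\lesssim\eta^2\|g\|.
\end{equation}

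\emph{Step 3: the function $z$.} Measure $x$ from $x_0$ and $y$ from $x_l$. For $\mathbf{k}\in\Z^p$ put $b_{\mathbf{k}}:=\prod_r b_{k_r}$ and $\lambda_{\mathbf{k}}:=\sum_r\lambda_{k_r}$, so that $1+|\lambda_{\mathbf{k}}|\leq b_{\mathbf{k}}$. For $|y|\leq6\rho$ the kernel of $\mathcal{D}$ is
\begin{equation}\label{Dker}
\sum_{p\geq1}\eta^p\sum_{\mathbf{k}\in\Z^p}b_{\mathbf{k}}^{-3}e^{-i\lambda_{\mathbf{k}}\theta\cdot(x+y)}\phi_p(x,y),\qquad\phi_p:=K_p\,\chi(x+y)^p.
\end{equation}
Thanks to the factorial in $K_p$, the $\phi_p$ are bounded in $C_c^\infty(\R^{2n})$.

For $\phi\in C_c^\infty$, define $\phi^\xi$ by $E(e^{-i\xi\cdot x}\phi)=\br\xi^{-2s}e^{-i\xi\cdot x}\phi^\xi$. The symbol of $E$ is asymptotic to $\br\xi^{-2s}$. Hence $\phi^\xi$ is bounded in $C_c^\infty$ and tends to $\phi$ as $|\xi|\to\infty$, uniformly for $\phi$ in bounded sets. For $\xi=\lambda_{\mathbf{k}}\theta$, let $\phi_{\mathbf{k}}$ be obtained from $\phi_p$ by this operation in $x$. Let $\psi_{\mathbf{k}}$ be obtained from $\phi_{\mathbf{k}}$ by the same operation in $y$. Then $z$ is the sum of the terms
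$$z_{\mathbf{k}}(x)=-\eta^pb_{\mathbf{k}}^{-3}\br\xi^{-2s}e^{-i\xi\cdot x}\cF[\phi_{\mathbf{k}}(x,\cdot)w](\xi),\qquad\xi=\lambda_{\mathbf{k}}\theta.$$

Let $k$ be an entry of $\mathbf{k}$ with the largest $b_k$, and let $\mathbf{k}'$ consist of the other entries. Call $\mathbf{k}$ \emph{principal} if $b_{\mathbf{k}'}<b_k^{1/2}$. If $\mathbf{k}$ is not principal, then (\ref{sample}) and $\sigma(\xi)\lesssim\br\xi^{3+3s}$ give
$$|z_{\mathbf{k}}|\lesssim\eta^pp^4b_k^sb_{\mathbf{k}'}^{-3}\|g\|\leq\eta^pp^4b_k^{s-1}b_{\mathbf{k}'}^{-1}\|g\|.$$
By (\ref{exps}) these terms add up to $O(\eta\|g\|)$ in $L^\infty$. We put them in $r_jg$.

If $\mathbf{k}$ is principal, then $k\neq0$, its position in $\mathbf{k}$ is unique, and $\br\xi\sim b_k$. The equation for $w$ gives
\begin{equation}\label{split}
\cF[\phi_{\mathbf{k}}w](\xi)=\cF[\phi_{\mathbf{k}}v](\xi)-\eta\br\xi^{-2s}\sum_{r\neq0}b_r^{-18}\cF[\psi_{\mathbf{k}}\chi w](\xi-\omega_r).
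\end{equation}
The first term is $O(\|g\|)$ because $\sigma_0(\xi)\leq1$. For $r\neq k$, Lemma \ref{freq} gives
$$|\xi-\omega_r|\geq\max(|k|,|r|)^{Q-7}-C|k|^{Q/2}-|\gamma_r|,$$
so $\br{\xi-\omega_r}\gtrsim b_r^{2/3}$. By (\ref{sample}) and (\ref{key}), the terms with $r\neq k$ then add up to $O(b_k^{3+s}\|g\|)$. Thus everything in (\ref{split}) except the term $r=k$ contributes $O(\eta^pb_k^{-s}b_{\mathbf{k}'}^{-3}\|g\|)$ to $z_{\mathbf{k}}$. These contributions also add up to $O(\eta\|g\|)$, and we put them in $r_jg$.

The term $r=k$ contributes $e^{-i\lambda_k\theta\cdot x}e^{-i\lambda_{\mathbf{k}'}\theta\cdot x}$ times
\begin{equation}\label{main}
\eta^{p+1}b_{\mathbf{k}'}^{-3}\;b_k^{-21}\br\xi^{-4s}\;\cF[\psi_{\mathbf{k}}(x,\cdot)\chi w](\gamma_k+\lambda_{\mathbf{k}'}\theta).
\end{equation}
Here $b_k^{-21}\br\xi^{-4s}\sim\br{\gamma_k}^{-N}$, while
$$\sigma(\gamma_k+\lambda_{\mathbf{k}'}\theta)\lesssim\br{\gamma_k}^N+b_k^6\lesssim\br{\gamma_k}^N.$$
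Fix $p$, $\mathbf{k}'$ and the position of $k$. The points $\gamma_k+\lambda_{\mathbf{k}'}\theta$ are distinct points of $\Z^n$. By (\ref{sample}) and (\ref{w}), the $\ell^2$ norm in $k$ of (\ref{main}) is $O(\eta^{p+2}b_{\mathbf{k}'}^{-3}\|g\|)$. The same holds for its $x$-derivatives of any fixed order.

Since (\ref{main}) has compact support in $x$, we can expand it in a Fourier series in $x$. This shows that it is a summable function, with $\sum\|T_r\|\lesssim\eta^{p+2}b_{\mathbf{k}'}^{-3}$. Multiply by $e^{-i\lambda_{\mathbf{k}'}\theta\cdot x}$ and sum over $\mathbf{k}'$, the position and $p$. We obtain the components $\nu=-\lambda_k\theta$ of a summable function $\Psi_j$, with $\sum\|T_r\|\lesssim\eta^3$. The bound on $\|z\|_{L^2}$ follows from Parseval's identity.

\emph{Step 4: the lower bound.} By Step 3 and (\ref{w}), these components agree, up to $O(\eta^4\|g\|)$ in $\ell^2$, with a sequence whose moduli are comparable to
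$$\eta^3\br{\gamma_k}^{-N}\big|\cF[\psi_{(k)}(x,\cdot)v^0](\gamma_k)\big|,\qquad k\neq0.$$
We have $\psi_{(k)}\to\phi_1$ as $|k|\to\infty$. Given $\varepsilon>0$, (\ref{sample}) lets us replace $\psi_{(k)}$ by $\phi_1$ for $|k|\geq k_0(\varepsilon)$, with an error at most $\varepsilon\eta^3\|g\|$. For the finitely many other $k$, the numbers $\cF[\phi_1(x,\cdot)v^0](\gamma_k)$ are bounded by $C_\varepsilon\|g\|_{H^{-N_j-1}}$.

For $f$ supported in the unit ball, $\sum_{\gamma\in\Z^n}\br\gamma^{-2N}|\hat f(\gamma)|^2\sim\|f\|^2_{H^{-N}}$. Also $\phi_1$ has no zero for $|x|\leq\rho$, $|y|\leq3\rho$. Hence for $x\in D$,
$$\|v^0\|_{H^{-N}}\lesssim\eta^{-3}\|\Psi_j(x)g\|_{\ell^2}+(\varepsilon+\eta)\|g\|+C_\varepsilon\|g\|_{H^{-N_j-1}}.$$
For small $\varepsilon$ and $\eta$, this and (\ref{ell}) give (\ref{lower}).
\end{proof}

Next we show that (\ref{vwz}) describes the true solutions up to HS errors.

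\begin{prop}\label{true}
For small $\eta>0$ we have $\cN\in X^*$ and
\begin{equation}\label{Y}
Y_jg=\sum_{\nu\in\Sigma_j}e^{i\nu\cdot x}(\Psi_j(x)g)_\nu+\mathcal{E}_jg\qquad\text{in }D,
\end{equation}
where $\mathcal{E}_j:X_j\to L^2(D)$ is HS. Both $\cN$ and $\mathcal{E}_j$ are smooth in $\tau$ in the HS norm. We can fix $\eta$ and $\tau_*$ so that $\tau_*$ is a nondegenerate zero of $\cN|_{X^0}$ and, at $\tau=\tau_*$, the maps $g\mapsto Y_jg|_D$ are injective on $X_j^0$.
\end{prop}

\begin{proof}
Let $u_jg:=g^\sharp+\sum_{l\in I_j}(w_l+z_l)$, which is independent of $\tau$. Define $f_j$ as in Subsection 4.2, with $u_jg$ in place of $g^\sharp$ and with the present potentials. Then
\begin{equation}\label{ext2}
Y_j=u_j-G_{A,q}f_j,\qquad\cN(g_1,g_2)=-\br{f_1g_1,u_2g_2}+\br{f_1g_1,G_{A,q}f_2g_2}.
\end{equation}

We compute $f_j$ modulo continuous maps $X_j\to C^\infty(\bar\Omega)$. The term $\mathcal{B}_{A_\tau}u_jg$ is of this kind. So is $((-\Delta)^s+q)g^\sharp$, after subtracting $g$ when $j=2$. By (\ref{vwz}), $((-\Delta)^s+q)w_l$ cancels $\mathcal{C}_lg^\sharp$, and $((-\Delta)^s+q)z_l$ cancels $\mathcal{D}_lw_l$. By Lemma \ref{points}(b), the terms $\mathcal{C}_{l'}g^\sharp$ $(l'\notin I_j)$, $\mathcal{D}_{l'}g^\sharp$ and $\mathcal{D}_{l'}w_l$ $(l'\neq l)$ vanish in $\Omega$.

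For $l'\neq l$, the term $\mathcal{D}_{l'}z_l=-\mathcal{D}_{l'}E\mathcal{D}_lw_l$ is smooth. To see this, expand both kernels as in (\ref{Dker}), with frequencies $\lambda'\theta_{l'}$ and $\lambda\theta_l$. The integral in the intermediate variable decreases rapidly in
$$|\lambda'\theta_{l'}+\lambda\theta_l|\gtrsim|\lambda'|+|\lambda|,$$
so the series for the composed kernel converges with all derivatives. What remains is
$$f_jg\equiv\sum_{l\in I_j}\mathcal{D}_lz_l+\sum_{l\in I_j}\sum_{l'}\mathcal{C}_{l'}(w_l+z_l).$$
The first sum is bounded from $X_j$ to $L^\infty$, since $z_l$ is bounded in $L^2$. The second is bounded into $H^{2N}$ by (\ref{Cmap}). Thus $f_j:X_j\to L^2(\Omega)$ is HS. This gives (\ref{Y}) and shows that the last term in (\ref{ext2}) is HS.

Now consider $\br{f_1g_1,u_2g_2}$. The first sum in $f_1g_1$ is supported within $17\rho$ of $x_1,x_2$, so it does not meet the support of $u_2g_2$. The second sum vanishes on $U$, because $2c_{l'}-y_2$ is $x_3$, $x_4$ or a point of $\Omega_e$. So it is paired only with $\sum_{l\in I_2}(w_l+z_l)\in H^{-N}$. This pairing is HS, since the embedding $H^{2N}\to H^N$ is HS on functions with fixed compact support. For the same reason the smooth part of $f_1$ gives an HS form. Hence $\cN\in X^*$.

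The parameter $\tau$ enters only through $\mathcal{B}_{A_\tau}$, so the dependence on it is smooth. As $\eta\to0$, all terms above which involve $w_l$ or $z_l$ are $O(\eta)$. So are $\mathcal{C}_l$, $\mathcal{D}_l$ and $q_l$ as operators on $L^2(\Omega)$. Therefore $\cN$ and $Y_j|_D$ converge to those of (\ref{ext}), locally in $C^1$ with respect to $\tau$. The last assertion follows from Proposition \ref{jets}.
\end{proof}

\subsection{Products of Solutions}

Let $\Sigma_j^0:=\Sigma_j\cup\{0\}$. For $c\in\ell^2(\Sigma_1^0\times\Sigma_2^0)$ put $\mathcal{S}c:=\sum c_{\nu\mu}e^{i(\nu+\mu)\cdot x}$. We regard $D$ as a subset of $\mathbb{T}^n=\R^n/2\pi\Z^n$. The first part of the next lemma is the classical counting argument for $\Lambda(4)$ sets \cite{Ru}.

\begin{lemma}\label{sparse}
We have $\|\mathcal{S}c\|_{L^4(\mathbb{T}^n)}\lesssim\|c\|_{\ell^2}$. Suppose $c$ and $c'$ run through bounded sequences for which each fixed row $\nu\neq0$ and each fixed column $\mu\neq0$ tends to zero in $\ell^2$. Then for $\phi\in L^\infty(\mathbb{T}^n)$,
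$$\int\phi\,\mathcal{S}c\,\overline{\mathcal{S}c'}-\Big(\int\phi\Big)\sum c_{\nu\mu}\overline{c'_{\nu\mu}}\to0.$$
\end{lemma}

\begin{proof}
Split each $\Sigma_j^0$ into its elements $-\nu_k$ and the rest. This splits $c$ into four parts. Within one part, Lemma \ref{freq} shows that $\nu+\mu+\nu'+\mu'$ determines the unordered pairs $\{\nu,\nu'\}$ and $\{\mu,\mu'\}$. So each frequency of $(\mathcal{S}c)^2$ arises at most four times, and Parseval's identity gives the $L^4$ bound.

By this bound and density in $L^2$, it suffices to prove the limit for $\phi=e^{i\xi\cdot x}$, $\xi\in\Z^n$. For $\xi=0$ the difference is zero, since the sums $\nu+\mu$ are distinct. For $\xi\neq0$ we must estimate the sum of $c_{\nu\mu}\overline{c'_{\nu'\mu'}}$ over $\nu'+\mu'-\nu-\mu=\xi$. Each pair determines the other. By Lemma \ref{freq}, one of the four frequencies is $\pm\nu_k$ with $k^{Q-7}\leq|\xi|$. So one factor always lies in a fixed finite set of rows and columns with nonzero index. The Cauchy--Schwarz inequality finishes the proof.
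\end{proof}

By (\ref{Y}), Lemma \ref{sparse} and (\ref{HS}), the map $g_1\otimes g_2\mapsto(Y_1g_1)(Y_2g_2)$ extends to a bounded operator $F:X\to L^1(D)$, which is smooth in $\tau$.

\begin{prop}\label{product}
Let $\tau=\tau_*$, and let $\epsilon\to0$ along a sequence. Suppose $\Phi_\epsilon\in X^\epsilon$, $\Phi_\epsilon\rightharpoonup0$ and $F\Phi_\epsilon\to0$ in $L^1(D)$. Then $\|\Phi_\epsilon\|\to0$.
\end{prop}

\begin{proof}
Let $\pi_j$ and $\pi_j^\epsilon$ be the orthogonal projections onto $X_j^0$ and $X_j^\epsilon\ominus X_j^0$. Then $\pi_j^\epsilon\to0$ strongly, so $\|\mathcal{E}_j\pi_j^\epsilon\|_{HS}\to0$. The embedding $X_j\to H^{-N_j-1}$ is compact, so for small $\epsilon$ the estimate (\ref{lower}) gives
\begin{equation}\label{lower2}
\|\Psi_j(x)\pi_j^\epsilon g\|_{\ell^2}\geq c\|\pi_j^\epsilon g\|,\qquad x\in D.
\end{equation}
Since $X_j^0$ is finite-dimensional, we can choose a measurable $D'\subset D$ of nearly full measure such that
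\begin{equation}\label{lower3}
\|Y_jg\|_{L^\infty(D')}\lesssim\|g\|\lesssim\|Y_jg\|_{L^2(D')},\qquad g\in X_j^0,\quad j=1,2.
\end{equation}

Define $\tilde\Psi_j(x):X_j\to\ell^2(\Sigma_j^0)$ as follows. Its component at $0$ is $(Y_j\pi_jg)(x)$, and its other components are $\Psi_j(x)(1-\pi_j)g$. This is a summable function on $D'$. Put
$$c^\epsilon(x):=(\tilde\Psi_1(x)\otimes\tilde\Psi_2(x))\Phi_\epsilon,\qquad F_\epsilon(x):=\sum c^\epsilon_{\nu\mu}(x)e^{i(\nu+\mu)\cdot x}.$$
On $X_j^\epsilon$, the operator $Y_j$ differs from $g\mapsto\sum e^{i\nu\cdot x}(\tilde\Psi_j(x)g)_\nu$ by $\mathcal{E}_j\pi_j^\epsilon$. So (\ref{HS}) gives $F_\epsilon-F\Phi_\epsilon\to0$ in $L^1(D')$. By Lemma \ref{sparse}, $F_\epsilon$ is bounded in $L^4(D')$. Hence $F_\epsilon\to0$ in $L^2(D')$.

Expand $\tilde\Psi_1$ and $\tilde\Psi_2$ as summable functions. For each constant operator $T$ in the expansion of $\tilde\Psi_j$ and each $\nu\neq0$, the functional $g\mapsto(Tg)_\nu$ vanishes on $X_j^0$. So its norm on $X_j^\epsilon$ tends to zero. Thus the arrays $(T\otimes T')\Phi_\epsilon$ satisfy the hypothesis of Lemma \ref{sparse}. Applying that lemma term by term, with dominated convergence for the sums, we get
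$$\int_{D'}\|c^\epsilon(x)\|_{\ell^2}^2\,dx=\|F_\epsilon\|^2_{L^2(D')}+o(1)\to0.$$
Split $c^\epsilon$ into four blocks, according to whether $\nu$ and $\mu$ vanish. By (\ref{lower2}) and (\ref{lower3}), the left side is at least a constant times
$$\|(\pi_1\otimes\pi_2^\epsilon)\Phi_\epsilon\|^2+\|(\pi_1^\epsilon\otimes\pi_2)\Phi_\epsilon\|^2+\|(\pi_1^\epsilon\otimes\pi_2^\epsilon)\Phi_\epsilon\|^2.$$
The remaining part $(\pi_1\otimes\pi_2)\Phi_\epsilon$ tends to zero by weak convergence.
\end{proof}

\subsection{Exact Vanishing}

\begin{proof}[Proof of Theorem \ref{T2}]
For real $V\in L^\infty(D)$ with $\|V\|_{L^\infty}<1/4$, let $\cN(\tau,V)$ be the form $\cN$ for the potentials $(A,q+V)$. We keep $Y_j$ for the solutions with $V=0$. The resolvent identity gives
\begin{equation}\label{resolvent}
\cN(\tau,V)(g_1,g_2)=\cN(\tau,0)(g_1,g_2)-\int_DV\,F(g_1\otimes g_2)+\br{VY_1g_1,G_{A,q+V}VY_2g_2}.
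\end{equation}

We first check that $VY_j:X_j\to H^{-s}$ is HS, with norm $O(\|V\|_{L^\infty})$. For any $\xi$, Lemma \ref{freq} shows that at most one frequency $\nu=\pm\nu_k$ satisfies $|\xi+\nu|<k^{Q-7}/2$. Hence $\sum_\nu\br{\xi+\nu}^{-2s}$ is bounded uniformly in $\xi$, and
$$\sum_{\nu\in\Sigma_j}\|V\phi\,e^{i\nu\cdot x}\|^2_{H^{-s}}\lesssim\|V\|^2_{L^2}\qquad\text{if }|\phi|\leq1.$$
The HS bound now follows from (\ref{Y}) and the summability of $\Psi_j$. So (\ref{resolvent}) defines a $C^1$ map $(\tau,V)\mapsto\cN(\tau,V)\in X^*$, and its last term is $O(\|V\|^2_{L^\infty})$.

We claim that for some $\epsilon_0>0$, with $F$ taken at $\tau_*$,
\begin{equation}\label{onto}
\|\Phi\|\lesssim|\nabla_\tau\cN(\tau_*,0)\Phi|+\|F\Phi\|_{L^1(D)},\qquad\Phi\in X^{\epsilon_0}.
\end{equation}
Otherwise there are unit vectors $\Phi_\epsilon\in X^\epsilon$, with $\epsilon\to0$, for which the right side tends to zero. A subsequence converges weakly. Its limit lies in $X^0$ and is annihilated by $\nabla_\tau\cN(\tau_*,0)$. Since $\tau_*$ is a nondegenerate zero, the limit is $0$. This contradicts Proposition \ref{product}.

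Consider the map $(\tau,V)\mapsto\cN(\tau,V)|_{X^{\epsilon_0}}$. By (\ref{onto}), the adjoint of its derivative at $(\tau_*,0)$ is bounded below, so the derivative is onto $(X^{\epsilon_0})^*$. By Proposition \ref{Graves}, the range of the map contains a neighborhood of $\cN_*:=\cN(\tau_*,0)|_{X^{\epsilon_0}}$.

Let $\Pi_\epsilon$ be the orthogonal projection of $X^{\epsilon_0}$ onto $X^\epsilon$. Since $\cN_*$ vanishes on $X^0$, we have $\|\cN_*\Pi_\epsilon\|\to0$ as $\epsilon\to0$. So for some $\epsilon>0$ there is $(\tau,V)$ with
$$\cN(\tau,V)|_{X^{\epsilon_0}}=\cN_*-\cN_*\Pi_\epsilon.$$
This form vanishes on $X^\epsilon$. In other words,
$$P_{A,q+V}\,g=0\quad\text{in }\Omega_0:=B_\epsilon(y_2)\qquad\text{for all }g\in C_c^\infty(W),\quad W:=B_\epsilon(y_1).$$
We have $q+V\geq1/2$, so $(A,q+V)$ is the required pair. Adding $1_{\Omega_0}$ to the electric potential does not change these solutions, and hence does not change their exterior measurements.
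\end{proof}

\end{document}
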